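# Singularity categories of rings glued over a semisimple ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei proved that the singularity category of a Bäckström order is semisimple and is equivalent to that of an algebra with radical square zero. We study Milnor squares $\Lambda=\Gamma\times_S B$ of noetherian rings, of any Krull dimension, with $S$ semisimple. We prove that the idempotent-completed singularity category of $\Lambda$ is semisimple if and only if those of $\Gamma$ and $B$ are. More precisely, the stable Freyd category of the singularity category is additive under such gluings. When $\Gamma$ and $B$ are regular, and under a projectivity or separability hypothesis, we construct an explicit singularly equivalent ring with radical square zero, up to direct summands.

## 1. Introduction

Modules are finitely generated right modules. For a right noetherian ring $R$ put $D_{\rm sg}(R)=D^b(R)/\operatorname{per}R$. We call $R$ *regular* if every module has finite projective dimension. Complexes are indexed homologically, so for a module $Y$ the complex $Y[n]$ sits in degree $n$. We write $\mathcal T^\natural$ for the idempotent completion of a triangulated category $\mathcal T$; it is again triangulated [BS].

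### Known results

For a semisimple ring $D$ and a $D$-bimodule $M$, put
$$
\mathsf V(D,M)=\varinjlim_n \operatorname{End}_D(M^{\otimes n}),\qquad
\mathsf K(D,M)=\varinjlim_n \operatorname{Hom}_D(M^{\otimes n},M^{\otimes (n-1)}).
$$
Chen [C1] proved that the singularity category of an artin algebra with radical square zero is $\operatorname{proj}\mathsf V$, with suspension $-\otimes_{\mathsf V}\mathsf K$. Here $D$ is the semisimple quotient and $M$ is the radical.

A *Bäckström order* is an order $\Lambda$ over a complete discrete valuation ring that has a hereditary overorder $\Gamma$ with $\operatorname{rad}\Lambda=\operatorname{rad}\Gamma$. The main theorem of Wei [W] gives the same description of $D_{\rm sg}(\Lambda)$ for a suitable pair $(D,M)$. It yields a singular equivalence with the trivial extension $D\ltimes M$; see also [C2, Theorem 5.8]. Its proof uses that all second syzygies are projective $\Gamma$-modules, up to $\Lambda$-projective summands. To my knowledge, this is the strongest previous result of this form for glued rings.

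There is related work in other directions. Derived categories of more general Bäckström pairs and pullback rings are studied in [Dr, CL], and singularity categories of artinian rings in [CW]. Singular equivalences with finite-dimensional algebras are also known for certain normal singularities [KK, KP].

### New results

Throughout, we fix ring homomorphisms
$$
\Gamma\xrightarrow{\ p\ }S\xleftarrow{\ \varphi\ }B
$$
such that:

- $\Gamma$ and $B$ are right noetherian, and $S$ is semisimple artinian;
- $p$ is surjective, with kernel $I$;
- $S$ is finitely generated as a right $B$-module.

Put $\Lambda=\Gamma\times_SB$. It is right noetherian (§2.1). No base ring, completeness or bound on dimension is assumed. Bäckström orders are the case where $\Gamma$ is a hereditary order, $I=\operatorname{rad}\Gamma$, and $B\subseteq S$ is a semisimple subalgebra.

For $R\in\{B,\Gamma\}$, let $\overline{\operatorname{Tor}}{}^R$ be the kernel of the map $\mu:\operatorname{Tor}^R_*(S,S)\to S$ that is multiplication in degree $0$ and zero in other degrees. Define the graded $S$-bimodule
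$$
W=\overline{\operatorname{Tor}}{}^B\otimes_S\overline{\operatorname{Tor}}{}^\Gamma .
$$
Each $W_n$ is finitely generated on the right, and $W_0=0$ because $p$ is surjective.

If $\Gamma$ and $B$ are regular, choose $N\ge1$ with $W_n=0$ for $n>N$. Let $D=S^N$, with central idempotents $e_0,\dots,e_{N-1}$. Define a $D$-bimodule $M$ by
$$
e_0Me_j=W_{j+1}\quad(0\le j<N),\qquad e_iMe_{i-1}=S\quad(1\le i<N),
$$
with all other components zero. Then $A=D\ltimes M$ is right artinian with radical square zero.

Recall that $\varphi$ is *separable* if $S\otimes_BS\to S$ splits as a map of $S$-bimodules. This holds if $\varphi$ is surjective. It also holds if $\varphi$ is a map of module-finite algebras over a commutative local ring with perfect residue field, since $S$ is then a separable algebra over that field.

**Theorem 1.1.** *Suppose that $\Gamma$ and $B$ are regular.*

1. *The endomorphism ring $\mathsf V$ of $\Gamma\oplus\Gamma[1]\oplus\dots\oplus\Gamma[N-1]$ in $D_{\rm sg}(\Lambda)$ is von Neumann regular. For a bimodule $\mathsf K$ there is a triangle equivalence*
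$$
(D_{\rm sg}(\Lambda)^\natural,[1])\simeq(\operatorname{proj}\mathsf V,\,-\otimes_{\mathsf V}\mathsf K),
$$
*and all triangles are direct sums of trivial ones.*

2. *Suppose also that* (a) *$I$ is a projective right $\Gamma$-module, or* (b) *$\varphi$ is separable. Then $\mathsf V\cong\mathsf V(D,M)$, $\mathsf K\cong\mathsf K(D,M)$, and there is a triangle equivalence*
$$
D_{\rm sg}(\Lambda)^\natural\simeq D_{\rm sg}(A).
$$
*If moreover $\Gamma$ is semiperfect, then $D_{\rm sg}(\Lambda)$ is already idempotent complete.*

For a Bäckström order, (a) holds, $\Gamma$ is semiperfect, and we can take $N=1$. We recover Wei's theorem, with the closed formula $M=\ker(S\otimes_BS\to S)\otimes_SI/I^2$.

The second theorem removes the regularity assumption too. Let $\operatorname{mod}\mathcal T$ be Freyd's Frobenius abelian category of finitely presented contravariant functors on $\mathcal T$, and let $\mathcal R(\mathcal T)$ be its stable category. Then $\mathcal R(\mathcal T)=0$ exactly when $\mathcal T^\natural$ is semisimple abelian (§2.2).

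**Theorem 1.2.** *For arbitrary $\Gamma$ and $B$ as above, there is a triangle equivalence*
$$
\mathcal R(D_{\rm sg}(\Lambda))\simeq\mathcal R(D_{\rm sg}(\Gamma))\times\mathcal R(D_{\rm sg}(B)).
$$
*In particular, $D_{\rm sg}(\Lambda)^\natural$ is semisimple abelian if and only if both $D_{\rm sg}(\Gamma)^\natural$ and $D_{\rm sg}(B)^\natural$ are.*

Section 7 gives applications to non-Bäckström orders and to non-normal singularities of every dimension. It also shows that semisimplicity of $S$ cannot be dropped. I do not know whether the assumption "(a) or (b)" is necessary in Theorem 1.1(2). It is not used in Theorem 1.1(1) or Theorem 1.2.

## 2. Preliminaries

### 2.1. Finiteness

Put $C=\Gamma\times B$. We regard $I$ as an ideal of $\Lambda$, with $\Lambda/I=B$. There is an exact sequence of $\Lambda$-bimodules
$$
0\to\Lambda\to C\xrightarrow{(p,-\varphi)}S\to0.\tag{1}
$$
Hence $C$ is finitely generated over $\Lambda$.

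If $L\subseteq I$ is a right ideal of $\Lambda$, then $LI\subseteq L\subseteq L\Gamma$. The right ideal $LI$ of $\Gamma$ is finitely generated over $\Lambda$. The quotient $L\Gamma/LI$ is a finitely generated $S$-module, hence a noetherian $B$-module. So $L$ is finitely generated. Since $B$ is right noetherian, so is $\Lambda$.

### 2.2. Freyd categories

Call a morphism $f$ *split* if $f=fgf$ for some $g$. We use the following standard facts about an essentially small triangulated category $\mathcal T$ ([F], [Ne, Chapter 5]).

- The category $\operatorname{mod}\mathcal T$ is abelian and Frobenius. Its projective-injective objects are the summands of representable functors.
- Every object is of the form $\operatorname{im}f:=\operatorname{im}\operatorname{Hom}(-,f)$ for a morphism $f$ of $\mathcal T$.
- The Yoneda functor $\mathcal T\to\operatorname{mod}\mathcal T$ is the universal homological functor.

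By Yoneda's lemma, $\operatorname{im}f$ is projective-injective if and only if $f$ is split. Thus $\mathcal R(\mathcal T)=0$ if and only if all morphisms of $\mathcal T$ are split. Equivalently, $\mathcal T^\natural$ is semisimple abelian. In that case its triangles are sums of trivial ones.

A triangle functor $\Phi$ induces an exact functor $\Phi_!$ on Freyd categories, with $\Phi_!(\operatorname{im}f)=\operatorname{im}\Phi f$. It preserves projectives, so it induces a triangle functor $\mathcal R(\Phi)$. If $\Phi$ is fully faithful, so are $\Phi_!$ and $\mathcal R(\Phi)$. For the latter, choose an epimorphism $Q\to Y$ with $Q$ projective. Any map to $\Phi_!Y$ that factors through a projective then factors through $\Phi_!Q$.

For a Verdier quotient $q:\mathcal T\to\mathcal T/\mathcal P$, the functor $q_!$ is a Serre quotient functor (cf. [Kr]). Indeed, both $\operatorname{mod}(\mathcal T/\mathcal P)$ and the quotient of $\operatorname{mod}\mathcal T$ by the Serre subcategory generated by $\mathcal P$ receive the universal homological functor vanishing on $\mathcal P$. The kernel of $q_!$ consists of the objects $\operatorname{im}f$ with $f$ factoring through an object of $\mathcal P$.

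### 2.3. Objects with an $S$-action

As $S$ is semisimple, homology identifies $D^-(S)$ with the category of bounded-below graded $S$-modules. We use this identification throughout.

Let $\mathcal T$ be idempotent complete. An *$S$-object* is an object $G$ with a ring homomorphism $S\to\operatorname{End}(G)$. Since $\operatorname{mod}S=\operatorname{add}S$, it defines an additive functor
$$
-\otimes G:\operatorname{mod}S\to\mathcal T,\qquad S\otimes G=G.
$$
For a bounded graded module put $V\otimes G=\bigoplus_n(V_n\otimes G)[n]$. This functor preserves triangles, since triangles in $D^b(S)$ are sums of trivial ones. If $V$ is a bimodule, then $V\otimes G$ is an $S$-object, and $V'\otimes(V\otimes G)\cong(V'\otimes_SV)\otimes G$ naturally in $V'$. The same applies with $D$ in place of $S$.

## 3. A splitting lemma

Let $\psi:R\to S$ be either $p$ or $\varphi$. For $Y\in D^b(R)$ put $\tau Y=H_*(Y\otimes^L_RS)$, and let $\eta_Y:Y\to\tau Y$ be the unit in $D^-(R)$.

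Let $\Phi:D^b(R)\to\mathcal T$ be a triangle functor, with $\mathcal T$ idempotent complete. Suppose that the action of $R$ on $\Phi R$ by left multiplication is the restriction along $\psi$ of a given $S$-action. For an $S$-module $V$, call $\rho:\Phi V\to V\otimes\Phi R$ *admissible* if
$$
\rho\circ\Phi(u\psi)=u\otimes\Phi R\qquad\text{for every $S$-linear map }u:S\to V.
$$
For a bounded graded module, an admissible map means a direct sum of shifts of admissible maps, one in each degree.

**In this section we assume that an admissible map exists for $V=S$.**

Direct sums of admissible maps are admissible. If $V\xrightarrow{i}V'\xrightarrow{r}V$ is the identity and $\rho'$ is admissible for $V'$, then $(r\otimes\Phi R)\,\rho'\,\Phi(i)$ is admissible for $V$. So admissible maps exist for all $V$.

Every map $w:V\to V'$ of bounded graded $S$-modules is isomorphic to the direct sum of an identity map and a zero map. Hence we can choose admissible $\rho,\rho'$, depending on $w$, such that
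$$
\rho'\,\Phi(w)=(w\otimes\Phi R)\,\rho.\tag{2}
$$

**Lemma 3.1.**

1. *If $Y$ is perfect and $\rho$ is admissible for $\tau Y$, then $\rho\,\Phi(\eta_Y):\Phi Y\to\tau Y\otimes\Phi R$ is an isomorphism.*
2. *An $S$-equivariant retraction $\rho_S$ of $\Phi(\psi)$ extends to a natural family of admissible maps $\rho_V$. For this family, the isomorphisms in (1) are natural in $Y$.*
3. *If a morphism $f$ of $D^b(R)$ factors through a perfect complex, then $\Phi f$ is split.*

*Proof.* (1) The functors $Q\mapsto\Phi Q$ and $Q\mapsto(Q\otimes_RS)\otimes\Phi R$ on $\operatorname{proj}R$ agree on $R$ and its endomorphisms. So there is a natural isomorphism $\kappa$ between them with $\kappa_R=1$. For $y:R\to Q$ we have $\eta_Qy=(y\otimes S)\psi$, whence
$$
\rho\,\Phi(\eta_Q)\Phi(y)=(y\otimes S)\otimes\Phi R=\kappa_Q\Phi(y).
$$
The identity of $Q$ is a sum of maps factoring through $R$. Therefore $\rho\,\Phi(\eta_Q)=\kappa_Q$, which proves (1) for projective modules.

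In general, after shifting, let $Y$ be a complex of projectives in degrees $0,\dots,l$. We use induction on $l$. Put $V=\tau Y$, and apply $\tau$ to the triangle of brutal truncations
$$
Y_0\to Y\to Y_{\ge1}\to Y_0[1].
$$
The image of $\tau Y_0\to V$ is exactly $V_0$; let $K$ be the kernel. The resulting triangle is isomorphic, by an isomorphism that is the identity on $V$, to the evident split triangle
$$
V_0\oplus K\to V_0\oplus V_{\ge1}\to V_{\ge1}\oplus K[1]\to V_0[1]\oplus K[1].
$$
Use the given $\rho$ on $V_0$ and $V_{\ge1}$, and any admissible map on $K$. Composing with $\Phi(\eta)$ gives a morphism of triangles in $\mathcal T$. It is invertible at $Y_0$ and, by induction, at $Y_{\ge1}$. Hence it is invertible at $Y$.

(2) By equivariance, $\rho_S$ extends to a natural transformation on $\operatorname{add}S$. Then
$$
\rho_V\Phi(u)\Phi(\psi)=(u\otimes\Phi R)\,\rho_S\Phi(\psi)=u\otimes\Phi R .
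$$

(3) Write $f:F\to F'$, where $F,F'$ are bounded-below complexes of projectives. By hypothesis, $f$ factors in $D^b(R)$ through the subcomplex $F'_{\le m}$ for some $m$.

Let $w:V\to V'$ be the part of $\tau f$ in degrees $\le m$, and choose $\rho,\rho'$ as in (2). Let $t:\Phi F\to V\otimes\Phi R$ be $\rho$ composed with $\Phi$ of the map $F\to\tau F\to V$. Define $t'$ similarly. Then
$$
t'\,\Phi f=(w\otimes\Phi R)\,t .
$$

We have $\tau(F_{\le m+1})=V\oplus Z$, with $Z$ concentrated in degree $m+1$. By (1) there is an isomorphism
$$
\Phi(F_{\le m+1})\cong(V\otimes\Phi R)\oplus(Z\otimes\Phi R)
$$
whose first component is $\Phi(F_{\le m+1})\to\Phi F\xrightarrow{t}V\otimes\Phi R$. The first summand therefore gives a section $s$ of $t$.

The second component vanishes on $\Phi(F_{\le m})$, because $\eta$ is natural and $\tau(F_{\le m})$ is zero in degree $m+1$. So $\Phi(F_{\le m})\to\Phi F$ factors through $s$.

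The same construction for $F'$ gives a section $s'$ of $t'$ through which $\Phi f$ factors. Hence
$$
\Phi f=s't'\,\Phi f=s'\,(w\otimes\Phi R)\,t.
$$
Here $t$ is a split epimorphism, $w$ is split, and $s'$ is a split monomorphism. So $\Phi f$ is split. ∎

## 4. A relative singularity category

We use the matrix ring
$$
E=\begin{pmatrix}\Lambda&I\\ \Gamma&\Gamma\end{pmatrix}
$$
of [Dr, CL], and its relative singularity category in the sense of [BK]. The ring $E$ is finitely generated as a right $\Lambda$-module, hence right noetherian. Write $E$-modules as rows, and put
$$
P_\Lambda=(\Lambda,I),\qquad P=(\Gamma,\Gamma),\qquad U=(\Gamma,I)\subseteq P,\qquad\widetilde S=P/U=(0,S).
$$
Thus $E=P_\Lambda\oplus P$. There are exact functors
$$
\gamma:\operatorname{mod}\Gamma\to\operatorname{mod}E,\quad Y\mapsto(Y,Y),\qquad\qquad
\beta:\operatorname{mod}B\to\operatorname{mod}E,\quad Z\mapsto(Z,0).
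$$

Taking the first entry is a Serre quotient functor $\operatorname{mod}E\to\operatorname{mod}\Lambda$ with kernel $\operatorname{add}\widetilde S$. Miyachi's theorem [Mi, Theorem 3.2] states that $D^b(\mathcal A)/D^b_{\mathcal C}(\mathcal A)\simeq D^b(\mathcal A/\mathcal C)$ for a Serre subcategory $\mathcal C$ of an abelian category $\mathcal A$. Therefore
$$
D_{\rm sg}(\Lambda)\simeq\Delta_0/\operatorname{thick}\widetilde S,\qquad\text{where }\ \Delta_0=D^b(E)/K^b(\operatorname{add}P_\Lambda).\tag{3}
$$
Put $\Delta=\Delta_0^\natural$ and $\mathcal D=D_{\rm sg}(\Lambda)^\natural$, and let $\pi:\Delta\to\mathcal D$ be the induced functor. We also write $\gamma:D^b(\Gamma)\to\Delta$ and $\beta:D^b(B)\to\Delta$. The functors $\pi\gamma$ and $\pi\beta$ are restriction of scalars.

Consider the commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
0&\to&\gamma I&\to&P_\Lambda&\to&\beta B&\to&0\\
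&&\|&&\downarrow&&\downarrow\\
0&\to&\gamma I&\to&U&\to&\beta S&\to&0\\
&&\|&&\downarrow&&\downarrow\\
0&\to&\gamma I&\to&P&\to&\gamma S&\to&0.
\end{array}
$$
By left multiplication, $\Lambda$ acts on the whole diagram and $\Gamma$ acts on the last two rows. Put $G=\gamma I[1]$, and let $\delta_1,\delta_2,\delta_3$ be the three connecting maps to $G$.

Since $P_\Lambda=0$ in $\Delta$, the map $\delta_1:\beta B\to G$ is invertible there. For the same reason, we obtain split exact sequences in $\Delta$:
$$
0\to U\to\beta S\xrightarrow{\delta_2}G\to0,\qquad
0\to P\xrightarrow{\gamma(p)}\gamma S\xrightarrow{\delta_3}G\to0.\tag{4}
$$
The ideal $I$ acts as zero on the middle terms, hence on all terms. So these are sequences of $S$-objects, although their splittings need not be equivariant. Transport the $S$-action on $G$ to $\beta B$ along $\delta_1$. It extends the $B$-action, because $\delta_1$ is $\Lambda$-equivariant.

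**Lemma 4.1.** *Both $\beta$ and $\gamma$ satisfy the assumptions of §3. The map $\beta(\varphi)$ has an $S$-equivariant retraction. If $\varphi$ is separable, so does $\gamma(p)$.*

*Proof.* The map $\delta_1^{-1}\delta_2$ is an equivariant retraction of $\beta(\varphi)$, and is therefore admissible.

Let $\rho$ be any retraction of $\gamma(p)$. If $u:S\to S$ is left multiplication by $p(x)$, then $\rho\,\gamma(up)=\rho\,\gamma(p)\gamma(x)=\gamma(x)$. So $\rho$ is admissible.

Finally, $G\xrightarrow{\delta_1^{-1}}\beta B\to\gamma S$ is a section $t$ of $\delta_3$ that commutes with $\varphi(B)$. Let $\sum a_j\otimes b_j\in S\otimes_BS$ be the image of $1$ under a bimodule splitting of the multiplication. Then $\sum a_j\circ t\circ b_j$ is an $S$-equivariant section of $\delta_3$. The corresponding retraction of $\gamma(p)$ is equivariant. ∎

## 5. Proof of Theorem 1.2

Recall that $C=\Gamma\times B$. Let $r:D^b(C)\to D_{\rm sg}(\Lambda)$ be restriction of scalars. Lemmas 3.1(3) and 4.1 give the following.

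**Lemma 5.1.** *If a morphism $f$ of $D^b(C)$ factors through a perfect complex, then $r(f)$ is split.* ∎

The next lemma is an analogue, for morphisms, of the decomposition of second syzygies over a fibre product of local rings [DK].

**Lemma 5.2.** *For each morphism $h$ of $D_{\rm sg}(\Lambda)$ there are a morphism $f$ of $D^b(C)$ and a split morphism $v$ such that $r(f)\cong h\oplus v$ as arrows.*

*Proof.* Up to isomorphism of arrows, $h$ is a chain map $F\to F'$ of bounded-below complexes of projectives with bounded homology. Adding the contractible complex $\operatorname{cone}(1_F)$ to $F'$, we may assume that $h$ is degreewise split injective. Choose $n$ such that $F$ and $F'$ are exact in degrees $\ge n$.

For a complex $L$ write $b(L)=\operatorname{im}(L_{n+1}\to L_n)$. Then $h\cong b(h)[n+1]$ in $D_{\rm sg}(\Lambda)$. Tensoring $F$ with (1) gives an exact sequence
$$
0\to b(F)\to b(F\otimes C)\xrightarrow{a}b(F\otimes S)\to0.
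$$
It is exact in the middle because an element of $\ker a$ is a cycle of $F_n$, and $H_n(F)=0$.

The map $F_{n+1}\otimes C\to F_{n+1}\otimes S$ is invertible in $D_{\rm sg}(\Lambda)$. The map $F_{n+1}\otimes S\to b(F\otimes S)$ is a split epimorphism of $S$-modules. Their composite factors through $a$, so $a$ has a section $s$ in $D_{\rm sg}(\Lambda)$. Likewise, the corresponding map $a'$ for $F'$ has a section $s''$.

Put $f=b(h\otimes C)$ and $v=b(h\otimes S)$. Then $v$ is an injective map of $S$-modules, so it has a retraction $u$. Set
$$
s'=r(f)\,s\,u+s''(1-vu).
$$
Then $a's'=1$ and $s'v=r(f)s$. Thus the two sequences split compatibly, and $r(f)\cong b(h)\oplus v$. Now shift by $n+1$. ∎

For $Y\in D^b(C)$, let $c_Y:Y\otimes^L_\Lambda C\to Y$ be the counit in $D^-(C)$.

**Lemma 5.3.** *For each morphism $f$ of $D^b(C)$ there is an isomorphism of arrows $f\otimes^L_\Lambda C\cong f\oplus v$ in $D^-(C)$, with $v$ split, whose first component is the counit.*

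*Proof.* Write $Y=(Y_\Gamma,Y_B)$, and put $V(Y)=H_*(Y\otimes^L_\Lambda S)$. By (1) there is a triangle
$$
Y\to Y\otimes^L_\Lambda C\to Y\otimes^L_\Lambda S\to Y[1]
$$
over $\Lambda$, and $c_Y$ is a retraction of its first map. So $\ker H_*(c_Y)=K_\Gamma(Y)\oplus K_B(Y)$ maps bijectively onto $V(Y)$.

The image $V^\circ(Y)$ of $K_\Gamma(Y)$ is a $\Gamma$-submodule of $V(Y)$. As $p$ is surjective, it is an $S$-submodule. Moreover $K_B(Y)\cong V(Y)/V^\circ(Y)$.

Choose a graded $S$-linear retraction $V(Y)\to V^\circ(Y)$. The counit and the natural maps to $Y\otimes^L_\Lambda S=V(Y)$ give morphisms
$$
Y\otimes^L_\Lambda\Gamma\to Y_\Gamma\oplus V^\circ(Y),\qquad
Y\otimes^L_\Lambda B\to Y_B\oplus V(Y)/V^\circ(Y)
$$
in $D^-(\Gamma)$ and $D^-(B)$. Both are bijective on homology, hence isomorphisms. The second is natural in $Y$. It remains to choose the retractions compatibly with a given $f:Y\to Y'$.

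The functor $V^\circ\cong K_\Gamma$ is homological, being the kernel of an epimorphism of homological functors. Complete $f$ to a triangle, and apply $V^\circ\subseteq V$ to the sequence
$$
\cdots\to Y\to Y'\to Y''\to Y[1]\to\cdots .
$$
We obtain an inclusion of complexes of graded $S$-modules. It is termwise split, and the subcomplex is exact, hence contractible. So the inclusion has a retraction that is a chain map, which provides the compatible retractions.

The resulting $v$ consists of two maps of graded $S$-modules, and is therefore split. ∎

*Proof of Theorem 1.2.* Let $q:D^b(C)\to D_{\rm sg}(C)$ be the quotient functor. By §2.2 and Lemma 5.1, the exact functor $r_!$ sends $\ker q_!$ to projective-injective objects. So it sends every morphism with kernel and cokernel in $\ker q_!$ to a stable isomorphism. It therefore induces a functor $\operatorname{mod}D_{\rm sg}(C)\to\mathcal R(D_{\rm sg}(\Lambda))$. This functor kills representables, and we obtain
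$$
\Psi:\mathcal R(D_{\rm sg}(C))\to\mathcal R(D_{\rm sg}(\Lambda)).
$$
By Lemma 5.2, $\Psi$ is essentially surjective.

Put $\mathcal E=D^-(C)/\operatorname{per}C$. The full embedding $D_{\rm sg}(C)\to\mathcal E$ and the functor $-\otimes^L_\Lambda C$ induce triangle functors
$$
J:\mathcal R(D_{\rm sg}(C))\to\mathcal R(\mathcal E),\qquad
\Theta:\mathcal R(D_{\rm sg}(\Lambda))\to\mathcal R(\mathcal E),
$$
with $J$ fully faithful. The counit induces a natural transformation $\Theta\Psi\to J$, which is invertible by Lemma 5.3. As $\Psi$ is essentially surjective, $\Theta$ is full, kills no nonzero object, and has the same essential image as $J$.

Such a triangle functor is faithful, by the following argument of Rickard [R]. Suppose $\Theta u=0$, and let $j$ be the next map in a triangle on $u$. By fullness, $\Theta j$ has a left inverse of the form $\Theta d$. The cone of $dj$ is killed by $\Theta$, so $dj$ is invertible. Since $ju=0$, we get $u=0$.

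Hence $J^{-1}\Theta$ is a triangle equivalence. Finally, $D_{\rm sg}(C)=D_{\rm sg}(\Gamma)\times D_{\rm sg}(B)$. ∎

## 6. Proof of Theorem 1.1

From now on $\Gamma$ and $B$ are regular.

### 6.1. The object $U$

**Lemma 6.1.** *For every $S$-module $V$ there is an isomorphism $V\otimes U\cong(V\otimes_SW)\otimes P$ in $\Delta$. Under* (a) *or* (b), *there is an isomorphism of $S$-objects $U\cong W\otimes P$.*

*Proof.* Identify $\beta B$ with $G$. Apply Lemma 3.1(2) to $\beta$, the retraction $\delta_2$, and the perfect $B$-module $S$. By naturality we get an isomorphism of $S$-objects
$$
\alpha:\beta S\to\operatorname{Tor}^B_*(S,S)\otimes G.
$$
Naturality of the $\rho_V$ and the identity $\mu\eta_S=1$ give $(\mu\otimes G)\alpha=\delta_2$. Taking kernels of these split epimorphisms and using (4), we obtain
$$
U\cong\overline{\operatorname{Tor}}{}^B\otimes G\quad\text{as $S$-objects.}\tag{5}
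$$

Next we compute $G=\gamma I[1]$. There are bimodule isomorphisms $\operatorname{Tor}^\Gamma_n(I,S)\cong\operatorname{Tor}^\Gamma_{n+1}(S,S)$ for $n\ge0$. That is, $(\tau I)[1]=\overline{\operatorname{Tor}}{}^\Gamma$. So Lemma 3.1(1) gives
$$
G\cong\overline{\operatorname{Tor}}{}^\Gamma\otimes P.\tag{6}
$$
Under (a), this is the shift of the natural isomorphism $\kappa_I$ from the proof of Lemma 3.1. Under (b), it can be chosen natural by Lemmas 3.1(2) and 4.1. In both cases it commutes with left multiplication by $\Gamma$, so it is $S$-equivariant. Together with (5), this proves the second assertion.

In general, let $e\in S$ be an idempotent and let $x\in\Gamma$ be any lift. Left multiplication by $x$ on $I$ induces $e$ on $\tau I$. Choose the admissible map for $\tau I$ as a direct sum over $e\,\tau I\oplus(1-e)\,\tau I$. Then (6) commutes with $e$, so $eS\otimes G\cong e\,\overline{\operatorname{Tor}}{}^\Gamma\otimes P$.

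Every $S$-module is a sum of modules $eS$. Applying this to the graded module $V\otimes_S\overline{\operatorname{Tor}}{}^B$ and using (5) proves the first assertion. ∎

### 6.2. Proof of part (1)

By Theorem 1.2, $\mathcal D$ is semisimple abelian. By Lemma 5.2 applied to identity maps, and by regularity, $\mathcal D=\operatorname{thick}(\Gamma\oplus B)$. Since $B\cong I[1]$ in $\mathcal D$ and $I$ is a perfect $\Gamma$-module, $\mathcal D=\operatorname{thick}\Gamma$.

Consider the $D$-object
$$
X=P\oplus P[1]\oplus\dots\oplus P[N-1]\in\Delta,
$$
where $e_i$ projects onto $P[i]$. We have $\pi U=\pi P=\Gamma$ as $S$-objects. So Lemma 6.1 and the definition of $M$ give
$$
V\otimes_D\pi X[-1]\cong(V\otimes_DM)\otimes_D\pi X
$$
for each $D$-module $V$. Hence $\pi X[-n]\cong M^{\otimes n}\otimes_D\pi X$ for $n\geq 0$.

The subcategories $\operatorname{add}M^{\otimes n}$ of $\operatorname{mod}D$ form a descending chain. It stabilizes because $D$ has finitely many simple modules. Thus $\operatorname{add}\pi X[-n]=\operatorname{add}\pi X[-n-1]$ for large $n$, so $\operatorname{add}\pi X$ is stable under both shifts. It is closed under cones because all morphisms split. Therefore $\operatorname{add}\pi X=\mathcal D$.

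Put $\mathsf V=\operatorname{End}(\pi X)$ and $\mathsf K=\operatorname{Hom}(\pi X,\pi X[1])$. Then $\operatorname{Hom}(\pi X,-):\mathcal D\to\operatorname{proj}\mathsf V$ is an equivalence, and it carries $[1]$ to $-\otimes_{\mathsf V}\mathsf K$. The ring $\mathsf V$ is von Neumann regular because all its elements are split morphisms. ∎

### 6.3. Proof of part (2)

Assume (a) or (b). Let $\theta:W\otimes P\cong U\to P$ be the resulting map of $S$-objects.

**Step 1: the graded endomorphism ring of $P$.** For $Y\in\Delta$ put
$$
\mathsf H(Y)=\bigoplus_{j\in\mathbb Z}\operatorname{Hom}_\Delta(P[j],Y).
$$
This is a graded right module over the graded ring $T=\mathsf H(P)$. The functor $\mathsf H$ is fully faithful from $\operatorname{add}\{P[j]:j\in\mathbb Z\}$ to graded $T$-modules with maps of degree zero.

We have $T_j=0$ for $j<0$. Indeed, a morphism $P\to P[m]$ with $m>0$ is represented by a roof $P\to Y\leftarrow P[m]$. Here $Y$ is the cone of a chain map $Q\to P[m]$ with $Q\in K^b(\operatorname{add}P_\Lambda)$. The chain map $P\to Y$ lands in the subcomplex $Y_{\le0}$, which lies in $K^b(\operatorname{add}P_\Lambda)$. So the morphism is zero.

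In $D^b(E)$ there are no nonzero maps from shifts of $P_\Lambda$ to $\widetilde S$. Hence $\mathsf H(\widetilde S)$ can be computed in $D^b(E)$, and it equals $S$, in degree $0$. The composite $S\to T_0\to\mathsf H(\widetilde S)$ is the identity. So the triangle $U\to P\to\widetilde S\to U[1]$ gives an exact sequence
$$
0\to W\otimes_ST\xrightarrow{\mathsf H(\theta)}T\to S\to0.
$$
Since $W$ lives in positive degrees, $T_0=S$ and $\mathsf H(\theta)$ has image $T_{\ge1}$. We regard $W$ as a subset of $T$, so that $\mathsf H(\theta)$ is multiplication.

**Step 2: morphisms in $\mathcal D$.** We have
$$
M\otimes_DX[1]=(W\otimes P)\oplus P[1]\oplus\dots\oplus P[N-1].
$$
Let $\vartheta=\theta\oplus1:M\otimes_DX[1]\to X$. It is a map of $D$-objects, and $\pi\vartheta$ is invertible. Put $X_n=M^{\otimes n}\otimes_DX[n]$. The maps $M^{\otimes n}\otimes\vartheta[n]$ form a tower
$$
\cdots\to X_2\to X_1\to X_0=X,
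$$
and $\pi$ inverts all of them. We claim that the resulting map
$$
\varinjlim_n\operatorname{Hom}_\Delta(X_n,X)\longrightarrow\operatorname{End}_{\mathcal D}(\pi X)\tag{7}
$$
is bijective.

Since $X_n\in\operatorname{add}\{P[j]:j\ge n\}$, the homological functor $h=\varinjlim_n\operatorname{Hom}_\Delta(X_n,-)$ vanishes on all shifts of $\widetilde S$. So it vanishes on $\operatorname{thick}\widetilde S$.

By (3), an endomorphism of $\pi X$ is a roof $X\to Y\xleftarrow{s}X$ with $\operatorname{cone}(s)\in\operatorname{thick}\widetilde S$. As $h(s)$ is bijective, (7) is surjective.

A map $X_n\to X$ killed by $\pi$ factors through an object of $\operatorname{thick}\widetilde S$. To see this, write $X_n$ as a summand of an object of $\Delta_0$ and use (3). Such a map vanishes in the direct limit, so (7) is injective.

Put $\mathsf F=\mathsf H(X)$. By Step 1, $\mathsf H(\vartheta)$ is injective with image $\mathsf F_{\ge1}$. Tensoring with $M^{\otimes n}$ shows that $\mathsf H(X_{n+1})\to\mathsf H(X_n)$ is injective with image $\mathsf H(X_n)_{\ge n+1}$. So the tower identifies $\mathsf H(X_n)$ with $\mathsf F_{\ge n}$, and (7) becomes
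$$
\operatorname{End}_{\mathcal D}(\pi X)=\varinjlim_n\operatorname{End}_T(\mathsf F_{\ge n}),\tag{8}
$$
with restrictions as transition maps.

**Step 3: comparison with $\mathsf V(D,M)$.** By the definition of $X_n$,
$$
\mathsf F_{\ge n}=\bigoplus_{i=0}^{N-1}L_{n,i}\otimes_ST,\qquad L_{n,i}=M^{\otimes n}e_i\subseteq\mathsf F_{n+i}.
$$
In particular $L_{n,0}=\mathsf F_n$. The map $g\mapsto\mathsf H(g\otimes X[n])$ embeds $\operatorname{End}_D(M^{\otimes n})$ in $\operatorname{End}_T(\mathsf F_{\ge n})$. Its image consists of the endomorphisms preserving every $L_{n,i}$. Under these embeddings, $g\mapsto g\otimes M$ corresponds to restriction.

The definition of $\vartheta$ gives
$$
L_{n+1,i}=\mathsf F_nW_{i+1}+L_{n,i+1},\qquad\text{where }L_{n,N}=0.
$$
Iterating, we obtain
$$
L_{m,i}=\sum_{j=1}^{N-i}\mathsf F_{m-j}\,W_{i+j}\qquad(m\ge N).
$$
Consequently every degree-zero endomorphism of $\mathsf F_{\ge n}$ preserves all $L_{m,i}$ once $m\ge n+N$. Its restriction to $\mathsf F_{\ge m}$ thus lies in $\operatorname{End}_D(M^{\otimes m})$. By (8),
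$$
\mathsf V(D,M)\xrightarrow{\ \sim\ }\operatorname{End}_{\mathcal D}(\pi X).\tag{9}
$$

**Step 4: the stabilization.** Let $\mathcal S$ be the stabilization of $(\operatorname{mod}D,-\otimes_DM)$; see [C2, §2]. Its objects are pairs $(V,m)$ with $m\in\mathbb Z$, its suspension raises $m$ by one, and
$$
\operatorname{Hom}_{\mathcal S}((V,m),(V',m'))=\varinjlim_n\operatorname{Hom}_D\big(V\otimes M^{\otimes(n-m)},\,V'\otimes M^{\otimes(n-m')}\big).
$$
Morphisms and idempotents are realized at a finite stage. So all morphisms of $\mathcal S$ are split, and $\mathcal S$ is idempotent complete.

The isomorphism $\pi\vartheta$ defines a functor
$$
\mathcal S\to\mathcal D,\qquad(V,m)\mapsto V\otimes_D\pi X[m],
$$
which commutes with suspension. On endomorphisms of $(D,0)$ it is the map (9). Any two objects of $\mathcal S$ lie in $\operatorname{add}(D,m)$ for large $m$, so the functor is fully faithful. It is essentially surjective because $\mathcal D=\operatorname{add}\pi X$. This also gives
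$$
\mathsf K=\operatorname{Hom}_{\mathcal S}((D,0),(D,1))=\mathsf K(D,M).
$$

It remains to recall Chen's argument that $\mathcal S\simeq D_{\rm sg}(A)$. By the theorem of Buchweitz and Keller–Vossieck ([KV]; see [C2, §4]), $D_{\rm sg}(A)$ is the stabilization of $(\underline{\operatorname{mod}}\,A,\Omega)$. The exact sequences
$$
0\to V\otimes_DM\to V\otimes_DA\to V\to0
$$
show that the full functor $\operatorname{mod}D\to\underline{\operatorname{mod}}\,A$ intertwines $-\otimes_DM$ with $\Omega$. Every syzygy lies in its essential image.

If $g:V\to V'$ factors through a projective $A$-module, it lifts to an $A$-linear map $V\to V'\otimes_DA$. Since $VM=0$, this forces $g\otimes M=0$. Hence the functor induces an equivalence of stabilizations.

Thus $\mathcal D\simeq\mathcal S\simeq D_{\rm sg}(A)$, compatibly with suspensions. This is a triangle equivalence because all triangles are sums of trivial ones.

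Finally, suppose that $\Gamma$ is semiperfect. Every $S$-module $V$ is isomorphic to $Q\otimes_\Gamma S$, where $Q$ is its projective cover over $\Gamma$. Then $V\otimes\pi P\cong Q$ lies in $D_{\rm sg}(\Lambda)$. By the equivalence $\mathcal S\simeq\mathcal D$, every object of $\mathcal D$ is a finite sum of shifts of such objects. So $D_{\rm sg}(\Lambda)\simeq\mathcal D$. ∎

## 7. Applications

Let $k$ be a field and let $w=\sum_{n=1}^Nw_nt^n$ have nonnegative integer coefficients. Consider the quiver with vertices $0,\dots,N-1$, one arrow $i\to i-1$ for each $i\ge1$, and $w_{j+1}$ arrows $0\to j$ for each $j$. Let $A_w$ be its path algebra over $k$ modulo all paths of length two, with paths composed from left to right. This is the ring $A$ attached to $S=k$ and $W_n=k^{w_n}$.

### Orders

Let $\mathcal O$ be a complete discrete valuation ring with residue field $k$.

**Corollary 7.1.** *Let $\Gamma$ be a hereditary $\mathcal O$-order, let $\Lambda$ be any order with $\operatorname{rad}\Gamma\subseteq\Lambda\subseteq\Gamma$, and put $B=\Lambda/\operatorname{rad}\Gamma$. Then $D_{\rm sg}(\Lambda)^\natural$ is semisimple if and only if $D_{\rm sg}(B)^\natural$ is. If $B$ has finite global dimension, then $\Lambda$ is singularly equivalent to a finite-dimensional $k$-algebra with radical square zero.*

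*Proof.* Apply Theorems 1.2 and 1.1(2) with $I=\operatorname{rad}\Gamma$. Condition (a) holds and $\Gamma$ is semiperfect. ∎

Every finite-dimensional $k$-algebra occurs as $B$: embed it in $M_n(k)$ and take $\Gamma=M_n(\mathcal O)$. Wei's theorem is the case where $B$ is semisimple.

**Corollary 7.2.** *Let $\mathcal P$ be a poset with $n\ge1$ elements. Let $\Lambda_{\mathcal P}\subseteq M_n(\mathcal O)$ consist of the matrices whose $(i,j)$ entry lies in the maximal ideal unless $i\le j$ in $\mathcal P$. Then*
$$
D_{\rm sg}(\Lambda_{\mathcal P})\simeq D_{\rm sg}(A_w),\qquad w=\sum_{i\ge0}\dim_k\widetilde H_i(\mathcal P;k)\,t^{i+1},
$$
*where $\widetilde H_*$ is the reduced homology of the order complex.*

*Proof.* Take $\Gamma=M_n(\mathcal O)$ and $S=M_n(k)$. Then $B\subseteq S$ is the incidence algebra of $\mathcal P$, which has finite global dimension.

Write $S=L\otimes_kL^*$, where $L$ consists of columns and $L^*$ of rows. The normalized bar complex computing $\operatorname{Tor}^B_*(L^*,L)$, taken relative to the diagonal subalgebra, is the simplicial chain complex of $\mathcal P$. Under this identification $\mu$ corresponds to the augmentation. So $\overline{\operatorname{Tor}}{}^B\cong S\otimes_k\widetilde H_*(\mathcal P;k)$.

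Also $\overline{\operatorname{Tor}}{}^\Gamma\cong S$, in degree $1$. Hence $A\cong M_n(A_w)$, and Theorem 1.1(2) applies. ∎

### Non-normal singularities

**Corollary 7.3.** *Let $(\Lambda,\mathfrak m,k)$ be a commutative noetherian local ring. Let $\Gamma\supseteq\Lambda$ be a commutative module-finite extension with $\operatorname{rad}\Gamma=\mathfrak m$. Then*
$$
\mathcal R(D_{\rm sg}(\Lambda))\simeq\mathcal R(D_{\rm sg}(\Gamma)).
$$
*If $\Gamma$ is regular and $k$ is perfect, then $\Lambda$ is singularly equivalent to a finite-dimensional $k$-algebra with radical square zero.*

*Proof.* Take $S=\Gamma/\mathfrak m$ and $B=k$, and apply Theorem 1.2. For the second assertion (b) holds, so Theorem 1.1(2) gives $D_{\rm sg}(\Lambda)^\natural\simeq D_{\rm sg}(A)$. Thus the singular equivalence holds up to idempotent completion, and this is the sense in which it is asserted. If $\Lambda$ is henselian, for example complete, then $\Gamma$ is semiperfect and no completion is needed. ∎

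**Corollary 7.4.** *Let $\Gamma$ and $B$ be commutative noetherian local rings with common residue field $k$. Then $D_{\rm sg}(\Gamma\times_kB)^\natural$ is semisimple if and only if $D_{\rm sg}(\Gamma)^\natural$ and $D_{\rm sg}(B)^\natural$ are. If $\Gamma$ and $B$ are regular of dimensions $d$ and $e$, then*
$$
D_{\rm sg}(\Gamma\times_kB)\simeq D_{\rm sg}(A_w),\qquad w=\big((1+t)^d-1\big)\big((1+t)^e-1\big).
$$

*Proof.* The first assertion is Theorem 1.2. For the second, $\varphi$ is surjective and $\Gamma$ is local, so Theorem 1.1(2) applies. The Koszul complex gives $\dim_k\operatorname{Tor}_i^\Gamma(k,k)=\binom di$, and similarly for $B$. ∎

For example, two planes meeting in a point have local ring $k[[x,y,z,u]]/(xz,xu,yz,yu)$, which is not Cohen–Macaulay. It is singularly equivalent to $A_w$ with $w=4t^2+4t^3+t^4$.

### The hypothesis on $S$

The cusp $\Lambda=k[[t^2,t^3]]$ is the pullback of the regular rings $\Gamma=k[[t]]$ and $B=k$ over $k[t]/(t^2)$. It is Gorenstein and $\Gamma$ is a maximal Cohen–Macaulay module. So Buchweitz's theorem [Bu] gives
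$$
\operatorname{End}_{D_{\rm sg}(\Lambda)}(\Gamma)=\underline{\operatorname{End}}_\Lambda(\Gamma)=k[t]/(t^2),
$$
which is not von Neumann regular. Both theorems therefore fail if $S$ is only assumed artinian.

## References

- [BS] P. Balmer, M. Schlichting, *Idempotent completion of triangulated categories*, J. Algebra 236 (2001).
- [Bu] R.-O. Buchweitz, *Maximal Cohen–Macaulay modules and Tate cohomology*, Math. Surveys Monogr. 262, AMS, 2021.
- [BK] I. Burban, M. Kalck, *The relative singularity category of a non-commutative resolution of singularities*, Adv. Math. 231 (2012).
- [C1] X.-W. Chen, *The singularity category of an algebra with radical square zero*, Doc. Math. 16 (2011).
- [C2] X.-W. Chen, *The singularity category via the stabilization*, arXiv:2511.15387.
- [CL] X.-W. Chen, J. Le, *Deriving Milnor's theorem on pullback rings*, arXiv:2004.05899.
- [CW] X.-W. Chen, Z. Wang, *The singularity category as a stable module category*, arXiv:2509.01056.
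- [DK] A. Dress, H. Krämer, *Bettireihen von Faserprodukten lokaler Ringe*, Math. Ann. 215 (1975).
- [Dr] Yu. A. Drozd, *Backström algebras*, arXiv:2206.12875.
- [F] P. Freyd, *Stable homotopy*, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966.
- [KK] M. Kalck, J. Karmazyn, *Noncommutative Knörrer type equivalences via noncommutative resolutions of singularities*, arXiv:1707.02836.
- [KP] M. Kalck, N. Pavic, *Categorical absorptions of cone singularities*, arXiv:2607.25406.
- [KV] B. Keller, D. Vossieck, *Sous les catégories dérivées*, C. R. Acad. Sci. Paris 305 (1987).
- [Kr] H. Krause, *Cohomological quotients and smashing localizations*, Amer. J. Math. 127 (2005).
- [Mi] J. Miyachi, *Localization of triangulated categories and derived categories*, J. Algebra 141 (1991).
- [Ne] A. Neeman, *Triangulated categories*, Ann. of Math. Studies 148, Princeton, 2001.
- [R] J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989).
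- [W] H. Wei, *Singularity categories of Bäckström orders*, arXiv:2505.11220.
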